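# The 2D Euler equations with white noise: anomalous solutions below L log L, energy balance at L log L, and singular initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Grotto and Luo constructed solutions of the damped 2D Euler equations with space-time white noise, and of the associated Fokker–Planck equation, that converge to the enstrophy measure. They left open whether weak solutions and invariant measures are unique, and whether all solutions converge. We answer these questions negatively in their class of weak solutions: every continuous periodic curve of densities can be approximated by solutions, in $L(\log L)^\gamma$ for any $\gamma<1$. Such solutions can violate the balance of renormalized energy, whereas we prove that every solution with time-integrable entropy satisfies it. We also extend their existence theorem to all absolutely continuous initial laws and to all deterministic $L^2$ vorticities.

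## 1. Introduction

### 1.1 Setting

Fields on $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ are real and have mean zero, and the measure on $\mathbb T^2$ is normalized. For $\alpha\ge0$ and a cylindrical Wiener process $W$ on $L^2$, consider
$$d\omega=(b(\omega)-\alpha\omega)\,dt+\sqrt{2\alpha}\,dW,\qquad b(\omega)=-(\nabla^\perp\Delta^{-1}\omega)\cdot\nabla\omega. \tag{1}$$

For $k$ in a half-lattice let $e_k=\sqrt2\cos(k\cdot z)$ and $e_{-k}=\sqrt2\sin(k\cdot z)$. Put $\omega_k=\langle\omega,e_k\rangle$ and $\|\omega\|_{H^{-s}}^2=\sum_k|k|^{-2s}\omega_k^2$. Let $\Pi_N$ project onto $V_N=\operatorname{span}\{e_k:|k|\le N\}$.

Under the measure $\mu_\sigma$ the $\omega_k$ are independent $N(0,\sigma^2)$ variables, and $\mu=\mu_1$ is the enstrophy measure. Set $b^N=\Pi_Nb(\Pi_N\,\cdot)$ and $b_k=\lim_Nb^N_k$. This limit exists $\mu_\sigma$-a.e. for every $\sigma$ (Section 2). Under $\mu$ it is the double Wiener–Itô integral that defines the nonlinearity in [FGL].

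A *solution of* (1) is an adapted process with continuous paths in some $H^{-s}$, on a filtered space carrying $W$, that satisfies each coordinate of (1) in integral form. We also require $\sum_k|k|^{-p}\int_0^t|b_k(\omega(t'))|\,dt'<\infty$ a.s., for some $p$ and all $t$. Thus (1) can be tested against every smooth function.

On cylinder functions $\varphi\in\bigcup_NC_b^\infty(V_N)$ let
$$A\varphi=\sum_kb_k\partial_k\varphi+\alpha L\varphi,\qquad L=\sum_k(\partial_k^2-\omega_k\partial_k).$$
A *weak solution* of the Fokker–Planck equation is a family $(\rho_t)$ of probability densities with respect to $\mu$ such that
$$\int\varphi\rho_t\,d\mu-\int\varphi\rho_0\,d\mu=\int_0^t\!\!\int A\varphi\,\rho_{t'}\,d\mu\,dt' \tag{2}$$
for all $t$ and $\varphi$, with the last integral absolutely convergent. This is [FGL, Definition 2.2] for probability densities, in integrated form.

We write $\operatorname{Ent}(\rho)=\int\rho\log\rho\,d\mu$, and $\operatorname{Ent}(\nu|\nu')$ for relative entropy. The Luxemburg norm of $L(\log L)^\gamma(\mu)$, with Young function $x\log^\gamma(e+x)$, is $\|\cdot\|_{(\gamma)}$.

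### 1.2 Known results

Solutions of (1) with constant law $\mu$ are due to Albeverio–Cruzeiro [AC] and Flandoli [F] for $\alpha=0$, and to Grotto [G] for $\alpha>0$. Da Prato–Flandoli–Röckner [DFR] solved (2) for $\alpha=0$ and $\rho_0\in L\log L$. The strongest results I know for (1) and (2) are Theorems 2.4–2.6 of Flandoli–Grotto–Luo [FGL]:

- For $\rho_0\in L\log L$, some weak solution satisfies $\operatorname{Ent}(\rho_t)\le e^{-2\alpha t}\operatorname{Ent}(\rho_0)$ for a.e. $t$.
- For $\rho_0\in L^q$ with $q>1$, some weak solution is bounded in $L^q$. Moreover (1) has a solution with initial law $\rho_0\mu$ and paths in $C([0,T];H^{-s})$, $s>1$.

They leave open uniqueness of weak solutions and of the invariant measure, and the existence of "anomalous" solutions that do not converge to equilibrium [FGL, Sections 1 and 6]. For $\alpha=0$, particular solutions with constrained renormalized energy were constructed in [Ci, FL].

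Convex integration on paths gives non-uniqueness for related singular stochastic fluid equations [HZZ, LZ1, LZ2]. To my knowledge it gives no absolute continuity with respect to the Gaussian invariant measure, so it does not produce solutions of (2). Convex integration for finite-dimensional transport and Fokker–Planck equations [MS, LR] constructs the drift together with the solutions. Here the drift is the fixed Euler nonlinearity.

### 1.3 New results

**Theorem 1 (flexibility).** Let $\alpha\ge0$, $\beta>0$, $\gamma\ge0$ and $s>1$, with
$$\beta+\gamma+1/s<1.$$
Let $\bar\rho$ be a continuous $T$-periodic curve of probability densities in $L(\log L)^\gamma$, and let $\varepsilon>0$. Then (2) has a $T$-periodic weak solution $\rho$, continuous in $L(\log L)^\gamma$, such that:

1. $\sup_t\|\rho_t-\bar\rho_t\|_{(\gamma)}\le\varepsilon$.
2. $\int_0^T(\log\|\rho_t\|_{L^\infty})^\beta dt<\infty$. In particular $\rho_t$ is bounded for a.e. $t$.
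3. Some solution of (1) with continuous $H^{-s}$ paths has law $\rho_t\mu$ at every $t\ge0$.

**Corollary 2.** Take the parameters of Theorem 1.

(a) Time-independent weak solutions are dense among the probability densities of $L(\log L)^\gamma$. They can be chosen to have property 3.

(b) Equation (1) has a solution with continuous $H^{-s}$ paths and laws $\rho_t\mu$, where $\rho_0=\bar\rho_0$ exactly and $\sup_{t\ge0}\|\rho_t-\bar\rho_t\|_{L^1}\le\varepsilon$. If $\operatorname{Ent}(\bar\rho_0)<\infty$, then $\rho$ is a weak solution of (2) and $\operatorname{Ent}(\rho_t)^\beta$ is locally integrable.

Apply (b) to $\bar\rho_t=\rho_0\cos^2t+\rho_*\sin^2t$ with $\rho_*\ne\rho_0$. For every initial density, including $\rho_0=1$, uniqueness in law fails, and some solutions have no limiting law as $t\to\infty$. Every $s>1$ is allowed, so this happens in the path space of [FGL].

The renormalized energy is $\mathcal E=\frac12\sum_k|k|^{-2}(\omega_k^2-1)$. The series converges $\mu$-a.e. and in $L^2(\mu)$.

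**Theorem 3 (energy balance, and its sharpness).** Every weak solution with $\int_0^T\operatorname{Ent}(\rho_t)\,dt<\infty$ satisfies, for $t\le T$ and $\Psi\in C_c^\infty(\mathbb R)$,
$$\int\Psi(\mathcal E)(\rho_t-\rho_0)\,d\mu=\alpha\int_0^t\!\!\int\Big(\Psi''(\mathcal E)\|\omega\|_{H^{-2}}^2-2\mathcal E\Psi'(\mathcal E)\Big)\rho_{t'}\,d\mu\,dt'. \tag{3}$$
Every solution of (1) with these laws satisfies, almost surely for each $t\le T$,
$$\mathcal E(\omega(t))=\mathcal E(\omega(0))-2\alpha\int_0^t\mathcal E(\omega(t'))\,dt'+\sqrt{2\alpha}\sum_k|k|^{-2}\int_0^t\omega_k\,dW_k. \tag{4}$$
On the other hand, for every choice of parameters in Theorem 1, some solution given by that theorem violates (3).

So the threshold for (3) is exactly $\gamma=1$, and also exactly $\beta=1$. For $\alpha=0$, (3) says that the law of $\mathcal E$ is constant, so the conclusion of Theorem 1 is false at either endpoint.

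For the last result define
$$\sigma_t^2=1+(\sigma^2-1)e^{-2\alpha t},\qquad\mathcal F_\sigma(\nu)=\sigma^2\operatorname{Ent}(\nu|\mu_\sigma)\ \ (\sigma>0),\qquad\mathcal F_0(\nu)=\tfrac12\int\|\omega\|_{L^2}^2\,d\nu.$$

**Theorem 4 (existence).** Let $\alpha,\sigma\ge0$, not both zero. Let $\nu$ be a probability measure with $\nu\ll\mu_\sigma$ if $\sigma>0$, and $\nu(L^2)=1$ if $\sigma=0$. Then (1) has a global solution with initial law $\nu$ and paths continuous in $H^{-s}$ for all $s>1$, whose laws $\nu_t$ satisfy the following.

1. For every $t>0$, $\nu_t\ll\mu_{\sigma_t}$ and $\mathcal F_{\sigma_t}(\nu_t)\le e^{-2\alpha t}\mathcal F_\sigma(\nu)$.
2. If $\alpha>0$, then $\|\nu_t-\mu_{\sigma_t}\|_{TV}\to0$ as $t\to\infty$.
3. If $\sigma=1$ and $\nu_t=\rho_t\mu$, then $\|\rho_t\|_{L^{1+(q-1)e^{2\alpha t}}}\le\|\rho_0\|_{L^q}$ for $1<q<\infty$. If also $\operatorname{Ent}(\rho_0)<\infty$, then $\rho$ is a weak solution of (2).

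The passage from $L^q$ to $L^1$ densities is a simple consequence of linearity. The main new case is $\sigma=0$: from every deterministic $\omega_0\in L^2$ there is a solution with
$$\operatorname{Ent}(\nu_t|\mu_{\sigma_t})\le\frac{\|\omega_0\|_{L^2}^2}{2(e^{2\alpha t}-1)}.$$
These laws are singular with respect to $\mu$ at all times.

Uniqueness among solutions with time-integrable entropy is not settled here.

## 2. Preliminaries

In complex Fourier coefficients,
$$\widehat{b(\omega)}(k)=\sum_{l+m=k}c(l,m)\hat\omega(l)\hat\omega(m),\qquad c(l,m)=\tfrac12(l^\perp\cdot m)(|m|^{-2}-|l|^{-2}).$$
We write $b(\cdot,\cdot)$ for the associated symmetric bilinear map. If $|l|\le|m|$ and $k=l+m$, then $|l^\perp\cdot m|\le|l||k|$ and $|m|^2-|l|^2\le2|k||m|$. Hence
$$|c(l,m)|\le\frac{|l+m|^2}{|l||m|}. \tag{5}$$
It follows that $\|b_k^N\|_{L^2(\mu)}\le C|k|^2$.

Since $b(e_l)=0$, the quadratic form $b_k^N$ has no diagonal terms. It is therefore a martingale in $N\ge|k|$, and converges $\mu$-a.e. and in $L^2(\mu)$. By homogeneity it converges $\mu_\sigma$-a.e. We also use the classical identities on $V_N$:
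$$\operatorname{div}b^N=0,\qquad\langle b^N(x),x\rangle=\langle b^N(x),\Delta^{-1}x\rangle=0. \tag{6}$$

The following facts are standard; see [B] for the Gaussian ones. Here $r\ge2$.

- **(G1)** A Gaussian polynomial $Y$ of degree at most two, or an $L^2$-limit of such, satisfies $\|Y\|_{L^r}\le r\|Y\|_{L^2}$.
- **(G2)** A Lipschitz function $\ell$ of a standard Gaussian vector satisfies $\|\ell-\mathbb E\ell\|_{L^r}\le C\sqrt r\operatorname{Lip}\ell$.
- **(G3)** The Mehler operator with correlation $c\in(0,1]$ multiplies the entropy of a probability density by at most $c^2$ (Gross). It is a contraction from $L^q$ to $L^{1+(q-1)/c^2}$ (Nelson).
- **(G4)** $\int|Yf|\,d\mu\le C\|f\|_{(1)}\sup_r r^{-1}\|Y\|_{L^r}$ (Hölder's inequality in Orlicz spaces).

We also use the superposition principle [T, Theorem 2.5]. It concerns a narrowly continuous probability solution of a Fokker–Planck equation on $[0,T]\times\mathbb R^d$ whose coefficients are integrable against that solution. Such a solution is the family of marginals of a solution of the martingale problem. We need the following routine extension.

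**Lemma 5.** Let $K=\{\omega:|\omega_k|\le R_k\ \forall k\}$ with $\sum|k|^{-2s}R_k^2<\infty$. Let $\rho$ be a weak solution carried by $K$, with $\sum_k|k|^{-p}\int_0^t\!\int|b_k|\rho\,d\mu\,dt'<\infty$ for all $t$. Then $\rho$ has property 3 of Theorem 1.

*Proof.* The set $K$ is compact in $H^{-s}$, and its topology is the product topology. Let $\bar b_k^N$ be the conditional expectation of $b_k$ given $(t,\Pi_N\omega)$ under $\rho_t\,d\mu\,dt$. The projections of $\rho_t\mu$ to $V_N$ solve the Fokker–Planck equation with drift $\bar b^N-\alpha x$. The superposition principle gives processes $X^N$ on $[0,N]$ with these marginals and with values in $\Pi_NK\subset K$.

For fixed $k$, the variables $\bar b_k^N(t,X^N(t))$ are uniformly integrable on bounded time intervals. So the $X^N$, stopped at time $N$, are tight in $C([0,\infty);K)$, jointly with their driving Brownian motions. Every limit has marginals $\rho_t\mu$.

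For a bounded continuous cylinder function $\tilde b$ and large $N$, Jensen's inequality gives
$$\mathbb E\int_0^t|\bar b^N_k-\tilde b|(t',X^N(t'))\,dt'\le\int_0^t\!\!\int|b_k-\tilde b|\rho_{t'}\,d\mu\,dt'.$$
The right side can be made arbitrarily small, so each coordinate equation passes to the limit. ∎

## 3. Proof of Theorem 1

We run a convex integration scheme, in the spirit of [DS], on the law rather than on the fluid. To correct an error in the probability current, we add a very small amount of mass, translated by a large high-frequency wave. The Euler drift at the translated point supplies the missing current. Generating a low mode from two high modes goes back to Shnirelman [S]. The intermittent time profile and its corrector follow Cheskidov–Luo [CL].

### 3.1 Approximate solutions

Let $\mathsf n$ be the standard normal density. Fix $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. Put $r_k=\log(e+|k|)$, and define probability densities $\pi_k=Z_k^{-1}\chi(\cdot/r_k)\mathsf n$. Then $\prod_kZ_k>0$ and $\sup_k\|\pi_k'\|_{L^1}<\infty$.

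For $F\in C_c^\infty(V_N)$, let $[F]$ be the density with respect to $\mu$ of
$$F(x)\,dx\otimes\bigotimes_{|k|>N}\pi_k(\omega_k)\,d\omega_k.$$
It is bounded, and $\|[F]\|_{L^1(\mu)}=\|F\|_{L^1(dx)}$. *Lifting* $F$ to level $M>N$ means multiplying it by $\prod_{N<|k|\le M}\pi_k$. This does not change $[F]$.

Let $\mathbb S=\mathbb R/T\mathbb Z$. A *state of level $N$* is a pair $(f,I)$ of smooth compactly supported functions on $\mathbb S\times V_N$, with $I$ taking values in $V_N$, such that
$$f\ge0,\qquad\partial_tf+\operatorname{div}I=0.$$
Lifts of states are states. The *defect* $D=(D_k)$ of a state is
$$D_k=[I_k+\alpha\partial_kf+\alpha x_kf]-b_k[f],$$
computed on any lift of level at least $|k|$. Integration by parts gives, for every cylinder function $\varphi$,
$$\frac d{dt}\int\varphi[f]\,d\mu=\int A\varphi\,[f]\,d\mu+\sum_k\int\partial_k\varphi\,D_k\,d\mu. \tag{7}$$

Fix $p=s+5$, and for a family $Y=(Y_k)$ put
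$$\|Y\|_*=\sum_k|k|^{-p}\int_{\mathbb S}\int|Y_k|\,d\mu\,dt.$$
Every state has $\|D\|_*+\|b[f]\|_*<\infty$, since the $k$-th components have $L^1$ norm $O(|k|^2)$.

**Proposition 6.** Let $(f,I)$ be a state of level $N_0$ with defect $D$, supported in a box $\{|x_k|<R_k,\ |k|\le N_0\}$. Let $\varepsilon>0$. There are $M\ge N_0+1$, numbers $R_k\ge r_k$ for $N_0<|k|\le M$, and a state $(f',I')$ of level $M$ supported in the extended box, with the following properties. The increment $u=[f']-[f]$ is nonnegative, the new defect $D'$ and $u$ satisfy
$$\|D'\|_*\le\varepsilon,\qquad\|bu\|_*\le\|D\|_*+\varepsilon, \tag{8}$$
and each of the following is at most $\varepsilon$:
$$\sup_t\|u_t\|_{(\gamma)},\quad\int_{\mathbb S}\log^\beta(1+\|u_t\|_{L^\infty})\,dt,\quad\int_{\mathbb S}\!\int\|\omega\|^2_{H^{-2}}u\,d\mu\,dt,\quad\sum_{N_0<|k|\le M}\frac{(R_k-r_k)^2}{|k|^{2s}}. \tag{9}$$

*Proof.* **Step 1: a finite-dimensional defect.** Lift the state to a level $N\ge N_0$, with $R_k=r_k$ for the new modes. Put
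$$J=I+\alpha\nabla f+\alpha xf-b^Nf.$$
For $|k|\le N$ we have $D_k-[J_k]=(b_k^N-b_k)[f]$, and $J_k=0$ for $|k|>N$. By dominated convergence we can fix $N$ with $\|D-[J]\|_*\le\varepsilon/4$.

Choose cutoffs $\psi,\tilde\psi\in C_c^\infty(V_N;[0,1])$ supported in the box, with $\psi=1$ on the support of every $J(t,\cdot)$ and $\tilde\psi=1$ on $\operatorname{supp}\psi$. Let $v_i$ run through the vectors $\pm e_k$, $|k|\le N$. For $v_i=\pm e_k$ set
$$J^i=\tfrac12\Big(\psi\sqrt{J_k^2+\eta^2}\pm J_k\Big).$$
These functions are smooth and nonnegative. For small $\eta>0$,
$$J=\sum_iJ^iv_i,\qquad\sum_i\|v_i[J^i]\|_*\le\|D\|_*+\varepsilon/2. \tag{10}$$

From now on $\lambda$ is a large integer. Constants may depend on everything chosen so far, but not on $\lambda$.

**Step 2: waves and time profile.** Choose $\theta$ with $(1-\beta-\gamma)^{-1}<\theta<s$, and put
$$\zeta=\theta(1-\beta-\gamma)-1>0,\qquad a=\lambda^\theta,\qquad\kappa=a^{-2\beta}\lambda^{-\zeta}.$$
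For $|k|\le N$ in the half-lattice, let $l=\lambda(k+k^\perp)$, $m=k-l$ and
$$w=a\big(\cos(l\cdot z)+\cos(m\cdot z+\vartheta)\big).$$
A direct computation gives
$$b(w)=-c_\lambda a^2\big(\cos(k\cdot z+\vartheta)-\cos((l-m)\cdot z-\vartheta)\big),\qquad c_\lambda=\frac{2\lambda-1}{4\lambda(2\lambda^2-2\lambda+1)}.$$
Put $\tau=\sqrt2/(c_\lambda a^2)\asymp\lambda^2a^{-2}$. By choosing $\vartheta\in\frac\pi2\mathbb Z$, we obtain for each $i$ a wave $w_i$ with
$$\tau b(w_i)=v_i+v_i', \tag{11}$$
where $\pm v_i'$ is a basis vector of frequency $\asymp\lambda$. The wave $w_i$ has two nonzero coordinates, both at frequency $\asymp\lambda$, and $\|w_i\|_{L^2}=a$. Our parameters satisfy
$$\kappa a^{2\beta}=\lambda^{-\zeta},\qquad\tau\kappa^{-1}a^{2\gamma}\asymp\lambda^{-\zeta}. \tag{12}$$

Take $M$ larger than all frequencies of the $w_i$, and set $R_k=r_k+\max_i|w_{i,k}|$ for $N<|k|\le M$. Write points of $V_M$ as $(x,y)$ with $x\in V_N$. Define
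$$P(y)=\prod_{N<|k|\le M}\pi_k(y_k),\qquad P_i(y)=P(y-w_i),\qquad U_i(y)=w_i\int_0^1P(y-rw_i)\,dr.$$
Then $\operatorname{div}_yU_i=P-P_i$.

Choose a smooth $T/\lambda$-periodic function $g$ on $\mathbb S$ of mean one, with
$$0\le g\le C/\kappa,\qquad|\{g\ne0\}|\le\kappa T,\qquad\int_{\mathbb S}|g'|\,dt\le C\lambda/\kappa.$$
The function $G(t)=\int_0^t(g-1)$ is periodic, and $|G|\le T/\lambda$.

**Step 3: the new state.** Let $\varepsilon_\lambda=C_1(\lambda^{-1}+\tau/\kappa)$, which tends to $0$ by (12). Put
$$h=\varepsilon_\lambda\tilde\psi-G\operatorname{div}J-\tau g\sum_iJ^i.$$
For a large fixed $C_1$ we have $0\le h\le2\varepsilon_\lambda\tilde\psi$ and $|\nabla_xh|\le C\varepsilon_\lambda$. Define
$$\delta=hP+\tau g\sum_iJ^iP_i,\qquad f'=fP+\delta,$$
$$I'=(I-J+G\partial_tJ)P+g\sum_iJ^iv_iP_i+\sum_iB^iU_i,\qquad B^i=\tau\partial_t(gJ^i)+g\,v_i\cdot\nabla J^i.$$
These functions are supported in the extended box, and $u=[\delta]\ge0$. Since $\sum_iv_i\cdot\nabla J^i=\operatorname{div}J$,
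$$\operatorname{div}I'=\big(\operatorname{div}I+\partial_t(G\operatorname{div}J)\big)P+\tau\sum_i\partial_t(gJ^i)(P-P_i)=-\partial_tf'.$$
So $(f',I')$ is a state.

**Step 4: the new defect.** The defect is linear in the state, so
$$D'=(D-[J])+[G\partial_tJ]+\sum_i[B^iU_i]+\alpha[(\nabla+\omega)\delta]-b[h]+g\sum_i(v_i-\tau b)[J^iP_i].$$
Components of the fourth term beyond level $M$ are computed on a lift. We show that every term after the first tends to zero in $\|\cdot\|_*$.

- The second term is $O(\lambda^{-1})$.
- We have $\|B^i\|_{L^1(dt\,dx)}\le C\lambda$. The field $U_i$ has two nonzero components, at frequency $\asymp\lambda$ and of $L^1$ norm at most $a$. So the third term is $O(\lambda^{1+\theta-p})$.
- The $k$-th component of the fourth term has $L^1$ norm at most $C(\varepsilon_\lambda+\tau+\tau\max_i|w_{i,k}|)$. So this term is $O(\varepsilon_\lambda+\lambda^{\theta-p})$.
- Since $[h]\le C\varepsilon_\lambda$, the fifth term is $O(\varepsilon_\lambda)$.

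For the last term we use that
$$[J^iP_i]\mu\ \text{ is the translate by }w_i\text{ of the measure }\ [J^i]\mu\le C\mu. \tag{13}$$
By (11),
$$\tau b_k(\xi+w_i)-v_{i,k}=\tau b_k(\xi)+2\tau b_k(\xi,w_i)+v_{i,k}'.$$
If $l+m=\pm k$, then $|l|\le2|k||m|$, so (5) gives $|c(l,m)|\le2|k|^3|l|^{-2}$. Therefore $\|b_k(\cdot,w_i)\|_{L^1(\mu)}\le Ca\lambda^{-2}|k|^3$. As $g$ has mean one and $p>5$, the last term is $O(\tau+a^{-1}+\lambda^{-p})$.

This proves $\|D'\|_*\le\varepsilon$ for large $\lambda$. The estimates for the last two terms also give
$$\|bu\|_*\le\sum_i\|g\,v_i[J^iP_i]\|_*+o(1)=\sum_i\|v_i[J^i]\|_*+o(1).$$
The equality follows from $g=1+G'$ and integration by parts in time. Together with (10), this proves (8).

**Step 5: size of the increment.** By the Cameron–Martin formula,
$$[J^iP_i](\omega)=[J^i](\omega-w_i)\exp\big(\langle\omega-w_i,w_i\rangle+a^2/2\big).$$
Where this is nonzero, $|\langle\omega-w_i,w_i\rangle|\le Ca\log\lambda$, because $\pi_k$ is supported in $(-r_k,r_k)$. So for large $\lambda$ the function $[J^iP_i]$ is at most $e^{a^2}$. Its $L^1$ norm is at most $C$, and hence $\|[J^iP_i]\|_{(\gamma)}\le Ca^{2\gamma}$.

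Using also (13), the four quantities in (9) are bounded by constant multiples of
$$\varepsilon_\lambda+\tau\kappa^{-1}a^{2\gamma},\qquad\varepsilon_\lambda^\beta+\kappa a^{2\beta},\qquad\varepsilon_\lambda+\tau(1+a^2\lambda^{-4}),\qquad a^2\lambda^{-2s},$$
respectively. All tend to zero, by (12) and $\theta<s$. ∎

### 3.2 The iteration

The densities $[F]$ with $F\ge0$ and $\int F=1$ are dense among the probability densities of $L(\log L)^\gamma$. To see this, note that bounded functions are dense and that the $L^2$ norm is stronger than $\|\cdot\|_{(\gamma)}$. For bounded $\rho\ge0$,
$$\mathbb E_\mu[\rho\,|\,\Pi_N]\prod_{|k|>N}(\pi_k/\mathsf n)(\omega_k)\longrightarrow\rho\quad\text{in }L^2(\mu).$$
It remains to approximate the first factor by nonnegative elements of $C_c^\infty(V_N)$ and normalize.

A partition of unity on $\mathbb S$ now gives $f^0=\sum_j\chi_j(t)F_j$ of mass one, with $[f^0]$ uniformly as close to $\bar\rho$ as we wish. Each $F_j-F_1$ has integral zero, so it equals $\operatorname{div}Y_j$ for a smooth compactly supported field $Y_j$. With $I^0=-\sum_j\chi_j'Y_j$, the pair $(f^0,I^0)$ is a state.

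Apply Proposition 6 repeatedly with tolerances $2^{-n}\varepsilon'$, $n\ge1$. The densities $[f^n]$ increase to a limit $\rho$. By (9), the convergence is uniform in time in $L(\log L)^\gamma$, and
$$\sup_t\|\rho_t-[f^0_t]\|_{(\gamma)}\le\varepsilon',\qquad\int_{\mathbb S}\!\int\|\omega\|_{H^{-2}}^2(\rho-[f^0])\,d\mu\,dt\le\varepsilon'. \tag{14}$$
The function $\log^\beta(1+x)$ is subadditive, so (9) also gives property 2. All these measures are carried by $K=\{|\omega_k|\le R_k\ \forall k\}$, and $\sum|k|^{-2s}R_k^2<\infty$.

By (8), the norms $\|D^n\|_*$ are summable and $\|b\rho\|_*<\infty$. Integrate (7) in time and let $n\to\infty$. Dominated convergence gives (2).

The mass of $\rho_t$ is constant and lies in $[1,1+\varepsilon']$. Dividing by it and taking $\varepsilon'$ small gives property 1. Lemma 5 gives property 3. ∎

## 4. Proof of Theorem 3

The energy flux through frequency $N$ is cubic in $\omega$, so it cannot be paired directly with $L\log L$. The next lemma shows that it becomes exponentially integrable after a cutoff. In this section $\|\cdot\|$ is the $L^2(\mathbb T^2)$ norm.

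**Lemma 7.** Let $0\le q_k=q_{-k}\le|k|^{-2}$, and put
$$X=\mathbf 1_{\{\|\Pi_N\omega\|\le3N\}}\sum_{|k|\le N}q_k\omega_k(b_k-b_k^N).$$
Then $\mathbb E_\mu[X|\Pi_N]=0$, and $\|X\|_{L^r(\mu)}\le Cr$ for $r\ge2$, with $C$ an absolute constant.

*Proof.* The first claim is the martingale property of $b_k^N$. Put $x=\Pi_N\omega$ and $y=\omega-x$. The sum equals $\langle\Gamma(x,x),y\rangle+Q_x(y)$, where
$$\langle\Gamma(x,x'),y\rangle=2\sum_{\substack{k+l+m=0\\|k|,|l|\le N<|m|}}q_kc(l,m)\hat x(k)\hat x'(l)\hat y(m),$$
$$Q_x(y)=\sum_{\substack{k+l+m=0\\|k|\le N<|l|,|m|}}q_kc(l,m)\hat x(k)\hat y(l)\hat y(m).$$
By (5), $|q_kc(l,m)|\le(|l||m|)^{-1}$.

Given $x$, the variable $Q_x(y)$ is centered, with variance at most $2\|x\|^2\sum_{|l|>N}|l|^{-4}$. This is bounded when $\|x\|\le3N$, so (G1) handles this term.

In $\Gamma$ the coefficients are at most $2/(N|l|)$. For fixed $l$ we need $N-|l|<|k|\le N$, which leaves at most $CN|l|$ values of $k$. Hence
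$$\mathbb E_\mu\|\Gamma(x,x)\|^2\le CN^{-1}\sum_{|l|\le N}|l|^{-1}\le C. \tag{15}$$

We next claim that
$$\|\Gamma(x,x')\|\le CN^{-1}\|x\|\|x'\|. \tag{16}$$
Let $d(k)=1+\big||k|-N\big|$. Every triple in the sum has $2|l|\ge\max(d(k),d(m))$. For $d\ge1$, a disc of radius $R\ge d/2$ contains at most $CdR$ lattice points with $d(k)\le d$. Summing over dyadic radii gives
$$\sup_m\sum_{k:\ d(k)\le d(m)\le2|k+m|}|k+m|^{-2}\le C.$$
By Cauchy–Schwarz, the triples with $d(k)\le d(m)$ therefore satisfy
$$\sum\frac{|\hat x(k)\hat x'(l)\hat y(m)|}{|l|}\le\|x\|\|x'\|\Big(\sum\frac{|\hat y(m)|^2}{|k+m|^2}\Big)^{1/2}\le C\|x\|\|x'\|\|y\|$$
for $y\in L^2$. For the other triples, exchange the roles of $(k,x)$ and $(m,y)$. This proves (16).

Let $\bar x$ be the nearest point to $x$ in the ball of radius $3N$, and put $\ell(x)=\|\Gamma(\bar x,\bar x)\|$. By (16), $\ell$ is $C$-Lipschitz. By (15) and homogeneity, $\mathbb E\ell\le C$. So (G2) gives $\|\ell\|_{L^r}\le C\sqrt r$. Given $x$ in the ball, $\langle\Gamma(x,x),y\rangle$ is a centered Gaussian with standard deviation $\ell(x)$. Its contribution to $\|X\|_{L^r}$ is thus at most $Cr$. ∎

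**Proof of (3).** Let $\mathcal E_N$ be the partial sum of $\mathcal E$ over $|k|\le N$, and let $S_N=\|\Pi_N\omega\|^2/(2N^2)$. By the law of large numbers, $S_N\to\pi/2$ $\mu$-a.e. Take $\chi\in C_c^\infty((-1,4))$ equal to $1$ on $[0,2]$, and test (2) with
$$\varphi_N=\Psi(\mathcal E_N)\chi(S_N).$$

By (6), the nonlinear part of $A\varphi_N$ is
$$Y_N:=\sum_kb_k\partial_k\varphi_N=\Psi'(\mathcal E_N)\chi(S_N)X^{(1)}+\Psi(\mathcal E_N)\chi'(S_N)X^{(2)},$$
where $X^{(1)}$ and $X^{(2)}$ are as in Lemma 7, with $q_k=|k|^{-2}$ and $q_k=N^{-2}$ for $|k|\le N$. Lemma 7 and (G4) give, for every $f\in L\log L$,
$$\Big|\int Y_Nf\,d\mu\Big|\le C\big\|f-\mathbb E_\mu[f|\Pi_N]\big\|_{(1)}. \tag{17}$$
Conditional expectations are contractions on $L\log L$, and bounded functions are dense. So the right side is at most $2C\|f\|_{(1)}$ and tends to zero. Since $\|\rho_t\|_{(1)}\le C(1+\operatorname{Ent}\rho_t)$, dominated convergence shows that the contribution of $Y_N$ to (2) vanishes.

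For the linear part,
$$L\mathcal E_N=-2\mathcal E_N,\qquad|\nabla\mathcal E_N|^2=\|\Pi_N\omega\|_{H^{-2}}^2,\qquad LS_N=N^{-2}\dim V_N-2S_N,$$
and both $|\nabla S_N|^2$ and $\nabla S_N\cdot\nabla\mathcal E_N$ lie in $[0,2S_N]$. So the terms of $L\varphi_N$ containing $\chi'$ or $\chi''$ are uniformly bounded, and $\mu$-a.e. they vanish for large $N$. It follows that
$$L\varphi_N\to\Psi''(\mathcal E)\|\omega\|_{H^{-2}}^2-2\mathcal E\Psi'(\mathcal E)\quad\mu\text{-a.e.},\qquad|L\varphi_N|\le C(1+\|\omega\|_{H^{-2}}^2).$$
This bound is integrable against $\rho_t\,d\mu\,dt$, by (G1) and (G4). Letting $N\to\infty$ gives (3).

**Proof of (4).** Apply Itô's formula to $\varphi_N(\omega(t))$. For a bounded random variable $Z$, the signed measure $\mathbb E[Z;\omega(t')\in\cdot\,]$ has a density bounded in modulus by $\|Z\|_\infty\rho_{t'}$. So (17) shows that $\int_0^tY_N(\omega(t'))\,dt'\to0$ weakly in $L^1(\mathbb P)$.

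All other terms converge strongly in $L^1(\mathbb P)$. For the stochastic integral, use $|\nabla\varphi_N|\le C\|\omega\|_{H^{-2}}$. We obtain Itô's formula for $\Psi(\mathcal E(\omega(t)))$ with no nonlinear term. Now take $\Psi(x)=x$ near $0$, replace $\Psi$ by $n\Psi(\cdot/n)$, and let $n\to\infty$. Since $\mathcal E$ is integrable against $\rho_t\,d\mu\,dt$, this gives (4).

**Sharpness.** Choose $\Psi$ with $\Psi(\mathcal E)$ nonconstant. Then choose probability densities $[F_1]$ and $[F_2]$ under which $\Psi(\mathcal E)$ has different means. Let $f^0$ be a smooth periodic convex combination of $F_1$ and $F_2$, equal to $F_1$ at time $0$ and to $F_2$ at time $t_0$.

For $[f^0]$ and $t=t_0$, the left side of (3) is a fixed nonzero number and the right side is $O(t_0)$. So (3) fails for small $t_0$. By (14), it also fails for the solution built from $f^0$ when $\varepsilon'$ is small. ∎

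## 5. Proof of Theorem 4

As in [FGL], we use Galerkin approximations and Gaussian functional inequalities. The difference is that we compare with the time-dependent measure $\mu_{\sigma_t}$.

Call $\nu$ *regular* if, for some constant $K$, either $\sigma>0$ and $\nu\le K\mu_\sigma$, or $\sigma=0$ and $\|\omega\|_{L^2}\le K$ $\nu$-a.s. We use the same notation for Gaussian measures and their projections to $V_N$.

**Step 1: Galerkin bounds.** Let $\omega^N$ solve (1) with $b^N$, $\Pi_NW$ and $\Pi_N\omega(0)$ in place of $b$, $W$ and $\omega(0)$. It is global by (6). Let $\nu_t^N$ be its law.

At fixed $N$, approximate $\omega^N$ by alternating the flow of $b^N$ and the Ornstein–Uhlenbeck evolution, each for time $h$. Subtracting the stochastic convolution turns this into a consistent one-step method for a random ODE with locally Lipschitz right side. So the scheme converges a.s. as $h\to0$.

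By (6), the flow of $b^N$ preserves the $L^2$ norm and every $\mu_\sigma$. If $\sigma_t>0$, the Ornstein–Uhlenbeck step takes densities with respect to $\mu_{\sigma_t}$ to densities with respect to $\mu_{\sigma_{t+h}}$. After rescaling, it is the Mehler operator with correlation
$$c=e^{-\alpha h}\sigma_t/\sigma_{t+h}.$$
By (G3), it multiplies $\mathcal F$ by at most $e^{-2\alpha h}$. It is also a contraction from $L^{q(t)}$ to $L^{q(t+h)}$ whenever $q(t)-1$ is a fixed positive multiple of $\sigma_t^2e^{2\alpha t}$.

If $\sigma=0$, the first Ornstein–Uhlenbeck step sends $\delta_x$ to $N(e^{-\alpha h}x,\sigma_h^2\mathrm{Id})$. For this law, $\mathcal F_{\sigma_h}=e^{-2\alpha h}\|x\|_{L^2}^2/2$. Its density with respect to $\mu_{\sigma_h}$ has $L^{e^{2\alpha h}}$ norm $e^{\|x\|_{L^2}^2/2}$. Mixtures are handled by convexity. In this case $e^{2\alpha t}-1=\sigma_t^2e^{2\alpha t}$, so we may continue with $q(t)=e^{2\alpha t}$.

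Entropy and $L^q$ norms of densities are lower semicontinuous under weak convergence of measures. So the inequalities in properties 1 and 3 hold for $\nu_t^N$. For regular $\nu$ we also get
$$\nu_t^N\le K\mu_{\sigma_t}\quad(\sigma>0),\qquad\big\|d\nu_t^N/d\mu_{\sigma_t}\big\|_{L^{e^{2\alpha t}}(\mu_{\sigma_t})}\le e^{K^2/2}\quad(\sigma=0). \tag{18}$$

**Step 2: regular data.** In both cases, (18) and Hölder's inequality give
$$\nu_t^N(B)\le C\mu_{\sigma_t}(B)^{\min(1,\sigma_t^2)}$$
for Borel sets $B$ and $t>0$. For a quadratic form $Y$, (G1) and scaling give
$$\mu_{\sigma_t}\big(|Y|>R\|Y\|_{L^2(\mu)}\big)\le Ce^{-cR/\sigma_t^2}.$$
When $\sigma_t$ is small, the two powers of $\sigma_t$ cancel. Hence, uniformly in $N$ and $t$,
$$\|Y(\omega^N(t))\|_{L^r(\mathbb P)}\le C_r\|Y\|_{L^2(\mu)},\qquad r<\infty. \tag{19}$$

Apply (19) to $\omega_k^2$ and $b_k^N$, and use the equation. For $0<\eta\le1$,
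$$\|\omega_k^N(t)-\omega_k^N(t')\|_{L^r}\le C_r\min\big(1,|k|^2|t-t'|^{1/2}\big)\le C_r|k|^{2\eta}|t-t'|^{\eta/2}.$$
For $s>1+2\eta$, this gives the increment bound $C|t-t'|^{\eta/2}$ in $L^r(\mathbb P;H^{-s})$. Kolmogorov's criterion and compact Sobolev embedding give tightness in $C([0,\infty);H^{-s})$ for all $s>1$.

Let $(\omega,W)$ be a subsequential limit in law of $(\omega^N,W)$. The bounds of Step 1 pass to $\nu_t$ by lower semicontinuity, after completing $\nu_t^N$ with independent $N(0,\sigma_t^2)$ high modes. In particular, $\nu_t\ll\mu_{\sigma_t}$ for $t>0$.

For $|k|\le M\le N$, (19) and Fatou's lemma give
$$\mathbb E|b_k^N-b_k^M|(\omega^N(t))+\mathbb E|b_k-b_k^M|(\omega(t))\le C\|b_k-b_k^M\|_{L^2(\mu)}.$$
Since $b_k^M$ is continuous, letting $N\to\infty$ and then $M\to\infty$ shows that $\omega$ satisfies (1). Also $\mathbb E|b_k(\omega(t))|\le C|k|^2$, so the integrability condition holds with $p=5$. Property 2 follows from property 1 and Pinsker's inequality.

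**Step 3: general data.** Write $\nu$ as a countable convex combination of regular measures, by restricting it to level sets of its density or of the $L^2$ norm. Choose one subsequence along which Step 2 converges for every component.

The Galerkin laws for $\nu$ then converge to the corresponding mixture of solutions, which is a solution. Absolute continuity and property 2 pass to countable mixtures. The inequalities in properties 1 and 3 follow from Step 1 by lower semicontinuity.

Finally, if $\sigma=1$ and $\operatorname{Ent}(\rho_0)<\infty$, then (G1) and (G4) make $A\varphi$ integrable, and Itô's formula gives (2). ∎

## 6. Proof of Corollary 2

(a) Apply Theorem 1 to a constant curve $\bar\rho$, and put $\hat\rho=T^{-1}\int_0^T\rho_t\,dt$. Periodicity gives $\int A\varphi\,\hat\rho\,d\mu=0$, and $\|\hat\rho-\bar\rho\|_{(\gamma)}\le\varepsilon$. The hypotheses of Lemma 5 survive the averaging.

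(b) Let $\rho^*$ and $(\omega,\mathbb P)$ be given by Theorem 1 with tolerance $\varepsilon/2<1$. Put
$$\eta=\int(\bar\rho_0-\rho_0^*)^+d\mu=\tfrac12\|\bar\rho_0-\rho_0^*\|_{L^1}\le\varepsilon/4.$$
If $\eta=0$ we are done. Otherwise, weight $\mathbb P$ by $(1-\eta)^{-1}\min(1,\bar\rho_0/\rho_0^*)(\omega(0))$. This weight is measurable at time zero, so the result is again a solution of (1). Its densities are at most $\rho_t^*/(1-\eta)$.

Mix this solution, with weights $1-\eta$ and $\eta$, with the solution of Theorem 4 started from $\eta^{-1}(\bar\rho_0-\rho_0^*)^+\mu$. The mixture starts exactly from $\bar\rho_0\mu$, and $\|\rho_t-\rho_t^*\|_{L^1}\le2\eta$ for all $t$.

If $\operatorname{Ent}(\bar\rho_0)<\infty$, the second component has bounded entropy, and both components are weak solutions of (2). Convexity of entropy then gives $\operatorname{Ent}(\rho_t)\le C+\log\|\rho_t^*\|_{L^\infty}$, whose $\beta$-th power is locally integrable. ∎
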